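\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Gm}{\alg{G}_{\mathrm m}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Kb}{\bar K_2}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\newcommand{\defined}[1]{\underline{#1}}

\begin{document}

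\title{$K_2$-Lagrangian subvarieties through algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-dimensional subvariety of the torus $\Gm^{2n}$ is $K_2$-Lagrangian if the symbol $\sum\{x_i,y_i\}$ is torsion in $K_2$ of its function field. These subvarieties are the toric counterparts of constant cycle curves on K3 surfaces. We prove the counterparts, in every dimension, of two conjectures of Huybrechts: every point at which the symbol vanishes lies on a $K_2$-Lagrangian, and so does every algebraic point. Moreover, one irreducible $K_2$-Lagrangian can be passed through any finite set of algebraic points, with prescribed Lagrangian jets. It follows that every algebraic point of a log K3 surface with maximal boundary lies on a constant cycle curve. We also determine the union of the zero sets of the $A$-polynomials of all $3$-manifolds with torus boundary.
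\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
Let $X$ be a projective K3 surface over $\Qbar$. The conjectures of Bloch and Beilinson predict that all points of $X(\Qbar)$ have the same class in the Chow group, the Beauville--Voisin class. Bogomolov suggested a geometric reason: perhaps each such point lies on a rational curve. Huybrechts \cite{Hu} replaced rational curves by \emph{constant cycle curves}, whose points remain rationally equivalent to one another over every algebraically closed extension field. He made two predictions. On a complex K3 surface, each point in the Beauville--Voisin class should lie on a constant cycle curve \cite[Conjecture 2.4]{Hu}. Over $\Qbar$, every point should lie on one \cite[\S 1.2]{Hu}. He proved the second statement with $\Fbar_p$ in place of $\Qbar$.

Replace $X$ by the torus $\Gm^2$, with its symplectic form $\dlog x\wedge\dlog y$. The part of the class of a point $(a,b)$ which is invisible to the Albanese map is then the Steinberg symbol $\{a,b\}$. The role of constant cycle curves passes to the curves on which $\{x,y\}$ is torsion. These curves have their own history. They include the components of $A$-polynomials of knots \cite{CCGLS}, their Mahler measures are sums of dilogarithms \cite{BRV}, and they appear in the quantization criterion of \cite{GS}. Their higher-dimensional versions are the \emph{$K_2$-Lagrangians} of \cite{DGG} and \cite{GK}.

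The condition is very restrictive. There are only countably many such curves, and the roots of their edge polynomials are roots of unity. Guilloux and March\'e \cite{GM}, using arguments of Ghys, show that they are exactly the components of $A$-polynomials of $3$-manifolds, and prove a finiteness theorem in low genus. The constructions in \cite{DGG} and \cite{GK} start from a $3$-manifold or a diagram, and do not prescribe a point on the resulting Lagrangian.

The two predictions of Huybrechts thus become questions about tori. Does the vanishing of the symbol at a point always spread out to a Lagrangian? Do these countably many subvarieties cover all algebraic points? Garland's theorem \cite{Ga} gives $\{a,b\}=0$ in $K_2(\Qbar)$, but it does not give a curve through $(a,b)$. We answer both questions here. We know of no earlier treatment of them for tori, even for $\Gm^2$.

\subsection*{Main results}
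Let $\alg T=\Gm^{2n}$, with coordinates $x_1,y_1,\ldots,x_n,y_n$, and put
$$W=\sum_{i=1}^n\{x_i,y_i\},\qquad \sigma=\sum_{i=1}^n\dlog x_i\wedge\dlog y_i .$$

After two lemmas in Section \ref{RigidSection}, we prove a lifting theorem in Section \ref{LiftSection}. It extends a trivialization of $W$ over a semilocal ring to a smooth Lagrangian defined over $\ZZ$. Its first consequence is Theorem \ref{PointThm}: for any algebraically closed field $F$, and any $P\in\alg T(F)$,
$$W(P)=0\ \text{ in } K_2(F)\quad\Longleftrightarrow\quad P\text{ lies on a $K_2$-Lagrangian.}$$
In particular every point of $\alg T(\Qbar)$ lies on a $K_2$-Lagrangian. More generally, every subvariety on which $W$ is torsion is contained in one.

Section \ref{InterpSection} contains our strongest result, Theorem \ref{InterpThm}. \emph{Given finitely many points of $\alg T(\Qbar)$, a formal Lagrangian germ over $\Qbar$ at each, and an integer $N$, there is an irreducible $K_2$-Lagrangian with smooth branches agreeing with all these germs to order $N$.} For example, any finite set of algebraic points of $\Gm^2$ lies on an irreducible curve on which $\{x,y\}$ is torsion, and the tangent directions may be chosen at will.

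Section \ref{AppSection} gives two applications. Theorem \ref{LogThm} proves, unconditionally, that every algebraic point of a log K3 surface with maximal boundary lies on a constant cycle curve. This includes the smooth Markoff and Fricke cubic surfaces. Theorem \ref{APolyThm} shows that $(a,b)\in(\CC^\times)^2$ is a zero of some $A$-polynomial if and only if $\{a,b\}=0$, and that every irreducible curve in $\Gm^2$ over $\Fbar_p$ occurs in the reduction of an $A$-polynomial.

Our Lagrangians are obtained by intersecting a product of Steinberg curves with a subtorus. This shape of equations goes back to Neumann and Zagier \cite{NZ}, and is used in \cite{DGG} and \cite{GK}. The difficulty is that such an intersection may have excess dimension and collapse to a point of $\alg T$. The new step is to make it transversal, by inserting pairs of Steinberg relations which cancel in $K_2$ but which record the additive structure of the ring.

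We prove nothing about projective K3 surfaces. We also have no control over the degree or genus of our curves, so the toric form of Bogomolov's question on rational curves is left open.

\section*{Preliminaries}

\subsection*{Symbols}
Rings are commutative and $K_2$ is written additively. An element $z$ of a ring $A$ is \defined{exceptional} if $z$ and $1-z$ are units. Put
$$\Kb(A)=\ext(A^\times)\big/\langle z\wedge(1-z) : z\text{ exceptional}\rangle .$$
We regard $\alg T$ as a scheme over $\ZZ$. A point $P\in\alg T(A)$ has classes
$$W(P)=\sum\{x_i(P),y_i(P)\}\in K_2(A),\qquad w(P)=\sum x_i(P)\wedge y_i(P)\in\Kb(A).$$
We use the following facts. A general reference is \cite[Chapter III]{We}.

\begin{enumerate}
\item[(K1)] If $A$ is a field, or a semilocal ring with infinite residue fields, then $K_2(A)$ is the quotient of $A^\times\otimes A^\times$ by the Steinberg relations (Matsumoto; van der Kallen \cite{vdK}). Hence $K_2(A)$ surjects onto $\Kb(A)$ with kernel killed by $2$, and $W(P)$ is torsion if and only if $w(P)$ is.
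\item[(K2)] For an extension of fields $F'/F$, the kernel of $K_2(F)\to K_2(F')$ is torsion. If $F$ is algebraically closed, $K_2(F)$ is torsion-free \cite{BT}. If $F$ has characteristic $p>0$, then $K_2(F)$ has no $p$-torsion \cite{Su}.
\item[(K3)] The group $K_2$ of a global field is torsion \cite{Ga}, \cite{BT}. Thus $K_2(\Qbar)=0$, and $K_2$ of the function field of a curve over $\Fbar_p$ is torsion.
\item[(K4)] Let $(A,\mm)$ be a finite-dimensional local $\Qbar$-algebra. There is an isomorphism $K_2(A)\cong\Omega^1_{A/\Qbar}/dA$ which sends $\{a,b\}$ to $\log(a)\dlog b$ when $a\in1+\mm$. This is Bloch's theorem \cite{Bl}, together with $K_2(\Qbar)=0$.
\item[(K5)] When $1-ab\in A^\times$ there is a Dennis--Stein symbol $\langle a,b\rangle\in K_2(A)$, equal to $\{1-ab,b\}$ if $b$ is a unit. These symbols satisfy \cite[III.5.11]{We}
\begin{gather*}
\langle a,b\rangle=-\langle b,a\rangle,\qquad \langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\\
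\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle .
\end{gather*}
\end{enumerate}

\subsection*{Lagrangians}
Let $F$ be algebraically closed. An irreducible closed subvariety $\alg L\subset\alg T_F$ is \defined{$K_2$-isotropic} if $W$ is torsion in $K_2(F(\alg L))$. It is \defined{$K_2$-Lagrangian} if also $\dim\alg L=n$. We allow torsion, as in \cite{Hu} and \cite{GM}; the definition in \cite{DGG} asks for vanishing.

Let $S$ be $\Spec\ZZ$ or $\Spec F$. A \defined{$K_2$-Lagrangian immersion} over $S$ is an unramified morphism $f\colon\alg Y\to\alg T_S$ such that $\alg Y$ is quasi-affine and smooth of relative dimension $n$ over $S$, and $w(f)$ is torsion in $\Kb(\mathcal O(\alg Y))$. Over $F$, the closure of the image of each component of $\alg Y$ is $K_2$-Lagrangian, by (K1) and (K2). In characteristic zero, applying $\dlog\wedge\dlog$ gives $f^*\sigma=0$, so the tangent spaces of $\alg Y$ are Lagrangian subspaces.

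For example, let $\alg H\subset\alg T_{\Qbar}$ be an $n$-dimensional subtorus with $\sigma|_{\alg H}=0$. Then $\sum x_i\wedge y_i$ vanishes in the exterior square of the character lattice of $\alg H$. Therefore the inclusion of any translate of $\alg H$ by a torsion point is a $K_2$-Lagrangian immersion.

\section{Rigid presentations}
\label{RigidSection}

Let $k$ be an algebraic closure of a prime field, of characteristic $p\geq0$. Let $A$ be a semilocal $k$-algebra, essentially of finite type. We call $P\in\alg T(A)$ \defined{unramified} if the differentials of its coordinates generate $\Omega^1_{A/k}$. Fix such a point, and write $x_i,y_i\in A^\times$ for its coordinates. A \emph{residue field} of $A$ will mean the quotient $\kappa$ by a maximal ideal, and $\bar a$ denotes the image of $a\in A$ in $\kappa$.

\subsection{The linearized Steinberg relation}
If $D\colon A\to\kappa$ is a derivation, the homomorphism $\lambda(u)=D(u)/\bar u$ on $A^\times$ satisfies
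\begin{equation}
\label{LinSt}
\bar z\,\lambda(z)+(1-\bar z)\,\lambda(1-z)=0
\end{equation}
for all exceptional $z$. That these relations present the module of differentials of a field is well known; see \cite{Ca}. We need a finite version, in which every auxiliary element is controlled as well.

\begin{definition}
Let $B\subset A^\times$ be a finitely generated subgroup containing the $x_i$ and $y_i$. Let $\Sigma$ be a finite set of exceptional elements $z$ with $z,1-z\in B$. The pair $(B,\Sigma)$ is \defined{rigid} if, for every residue field $\kappa$, the only homomorphism $\lambda\colon B\to\kappa$ which kills all $x_i,y_i$ and satisfies \eqref{LinSt} for all $z\in\Sigma$ is zero.
\end{definition}

\begin{lemma}
\label{RigidLemma}
Every finitely generated subgroup $B_0\subset A^\times$ is contained in the group $B$ of a rigid pair $(B,\Sigma)$.
\end{lemma}
\proof
We may assume that $B_0$ contains $-1$ and the $x_i,y_i$. Write $A$ as a localization of a subalgebra $A'=k[a_1,\ldots,a_r]$. Since $k$ is infinite and $A$ is semilocal, we can make the $a_j$ units of $A$ by adding constants. Lengthen the list so that it includes generators of $B_0$ and is closed under inversion. The ideal of relations among the $a_j$ is defined over a finite extension $k_1$ of the prime field, so $A'=k\otimes_{k_1}k_1[a_1,\ldots,a_r]$. Let $\theta\neq0$ generate $k_1$, and let $B_1$ be the group generated by $\theta$ and the $a_j$.

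Suppose that $\lambda\colon B_1\to\kappa$ is a homomorphism which kills the $x_i,y_i$, and that
\begin{equation}
\label{AddRel}
\bar u_1\lambda(u_1)+\cdots+\bar u_t\lambda(u_t)=0
\end{equation}
whenever $u_1+\cdots+u_t=0$ with all $u_l\in B_1$. We claim that $\lambda=0$. Note that $\lambda(-1)=0$. So $D(\sum u_l)=\sum\bar u_l\lambda(u_l)$ is a well-defined derivation on the subring generated by $B_1$. After inverting the nonzero integers if $p=0$, this subring is $k_1[a_1,\ldots,a_r]$. The derivation $D$ is $k_1$-linear, because $k_1$ is separable algebraic over the prime field. It therefore extends to a $k$-derivation of $A'$, and then of $A$. As it kills the $x_i,y_i$ and $P$ is unramified, it is zero. This proves the claim.

Each space $\Hom(B_1,\kappa)$ has finite dimension over $\kappa$, and there are finitely many residue fields. Hence finitely many of the relations $u_1+\cdots+u_t=0$ already suffice to force $\lambda=0$, for every $\kappa$. For each of these relations choose a root of unity $\zeta\in k$ such that all the partial sums
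$$s_l=\zeta+u_1+\cdots+u_l\qquad(0\leq l\leq t)$$
are units. Only finitely many $\zeta$ are excluded. Then $s_0=s_t=\zeta$. For $1\le l\le t$, the element $z_l=u_l/s_l$ is exceptional, with $1-z_l=s_{l-1}/s_l$. Let $\Sigma$ consist of all the $z_l$ arising from the chosen relations, and let $B$ be generated by $B_1$ and all the $s_l$.

Let $\lambda\colon B\to\kappa$ kill the $x_i,y_i$ and satisfy \eqref{LinSt} on $\Sigma$. For $z=z_l$, that equation reads
\begin{equation}
\label{Recursion}
\bar s_l\lambda(s_l)=\bar s_{l-1}\lambda(s_{l-1})+\bar u_l\lambda(u_l).
\end{equation}
Summing over $l$ gives \eqref{AddRel} for each chosen relation. Thus $\lambda$ vanishes on $B_1$. Also $\lambda(s_0)=0$, since the order of $\zeta$ is invertible in $\kappa$. Now \eqref{Recursion} gives $\lambda(s_l)=0$ for all $l$, and so $\lambda=0$.
\qed

\subsection{Lagrangian summands}
Put $R=\QQ$ if $p=0$, and $R=\ZZ_{(p)}$ if $p>0$. The next lemma is a variant of the standard fact that a Lagrangian subspace is transversal to some coordinate Lagrangian \cite[\S 41]{Ar}.

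\begin{lemma}
\label{LagLemma}
Let $V$ be a finite free $R$-module with a perfect alternating form, and let $S\subset V$ be an isotropic direct summand. Suppose given finitely many pairs $(\kappa,L)$, where $\kappa$ is a field of characteristic $p$ and $L\subset V_\kappa$ is an isotropic subspace with $L\cap S_\kappa=0$. If $p>0$, suppose there is only one pair. Then there is a Lagrangian direct summand $M\supset S$ such that $L\cap M_\kappa=0$ for every pair.
\end{lemma}
\proof
It suffices to enlarge $S$ when it is not Lagrangian. In that case choose $e,e'\in S^\perp$ with $(e,e')=1$. For $c\in R$, the module $S(c)=S+R(e+ce')$ is an isotropic direct summand. If $S(c)_\kappa$ meets $L$ nontrivially, then $L$ contains an element of $e+ce'+S_\kappa$. Two such elements, for $c$ and $c'$, pair to $c'-c$. Since $L$ is isotropic, each pair $(\kappa,L)$ excludes at most one value of $c$ in $\kappa$. So some $c\in R$ works for all pairs.
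\qed

\section{Lagrangians over the integers}
\label{LiftSection}

\subsection{The lifting theorem}
We keep the notation $k$, $p$ and $R$.

\begin{thm}
\label{LiftThm}
Let $A$ be a semilocal $k$-algebra essentially of finite type, and assume that $A$ is a field if $p>0$. Let $P\in\alg T(A)$ be unramified, with $W(P)$ torsion. Then there are a $K_2$-Lagrangian immersion $f\colon\alg Y\to\alg T$ over $\ZZ$ and a point $\tilde P\in\alg Y(A)$ with $f(\tilde P)=P$.
\end{thm}
\proof
\emph{Step 1: a rigid presentation.} By (K1) and (K2), $d\cdot w(P)=0$ for a positive integer $d$ which is invertible in $R$. Thus there are exceptional elements $z_1,\ldots,z_m$, not necessarily distinct, and signs $\epsilon_j$, with
\begin{equation}
\label{Presentation}
d\sum_{i=1}^nx_i\wedge y_i+\sum_{j=1}^m\epsilon_j\,z_j\wedge(1-z_j)=0 .
\end{equation}
This identity already holds in $\ext B_0$, for some finitely generated $B_0\subset A^\times$ containing all the elements which occur. Choose a rigid pair $(B,\Sigma)$ with $B\supset B_0$, by Lemma \ref{RigidLemma}. Append each element of $\Sigma$ twice to the list of $z_j$, once with each sign. Then \eqref{Presentation} holds in $\ext B$, and the list includes $\Sigma$.

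\emph{Step 2: a symplectic module.} Let $\Gamma$ be the free abelian group with basis $\xi_i,\eta_i$ ($1\leq i\leq n$) and $\tau_j,\tau_j'$ ($1\leq j\leq m$). Define $\rho\colon\Gamma\to B$ by sending these to $x_i,y_i,z_j,1-z_j$ respectively. The element
$$\omega=d\sum\xi_i\wedge\eta_i+\sum\epsilon_j\,\tau_j\wedge\tau_j'\in\ext\Gamma$$
is a perfect alternating form on $V=\Hom(\Gamma,R)$.

By rigidity, $B/\rho(\Gamma)$ has no nonzero homomorphism to a residue field. So it is finite, of order invertible in $R$, and $\Gamma_R\to B_R$ is surjective. The $R$-module $B_R$ is free; when $p>0$ this holds because $A$ is a field of characteristic $p$. Hence $S=\Hom(B,R)$ is a direct summand of $V$. Its annihilator is $(\Ker\rho)_R$, and $S_\kappa=\Hom(B,\kappa)$ for each residue field $\kappa$. By \eqref{Presentation}, $S$ is isotropic.

For each residue field define
\begin{align*}
E&=\{\lambda\in V_\kappa : \bar z_j\lambda(\tau_j)+(1-\bar z_j)\lambda(\tau_j')=0\text{ for all }j\},\\
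L&=\{\lambda\in E : \lambda(\xi_i)=\lambda(\eta_i)=0\text{ for all }i\}.
\end{align*}
A line in a symplectic plane is its own orthogonal, so $L=E^\perp$, and $L$ is isotropic. Rigidity gives $L\cap S_\kappa=0$. By Lemma \ref{LagLemma} there is a Lagrangian summand $M\supset S$ such that, for every residue field,
\begin{equation}
\label{Transversal}
M_\kappa\cap L=0,\qquad\text{and hence}\qquad M_\kappa+E=V_\kappa .
\end{equation}
The annihilator of $M$ is a direct summand of $\Gamma_R$ of rank $n+m$, contained in $(\Ker\rho)_R$. After clearing denominators, it has an $R$-basis $\chi_1,\ldots,\chi_{n+m}$ lying in $\Ker\rho$.

\emph{Step 3: the equations.} Let $\alg X=\alg T\times(\alg A^1\smallsetminus\{0,1\})^m$ over $\ZZ$, with coordinates $t_j$ on the last factors. Sending $\xi_i,\eta_i$ to the coordinates of $\alg T$, and $\tau_j,\tau_j'$ to $t_j,1-t_j$, defines a homomorphism $\gamma\mapsto[\gamma]$ from $\Gamma$ to $\mathcal O(\alg X)^\times$. Let $\alg Y_0\subset\alg X$ be defined by
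$$[\chi_1]=\cdots=[\chi_{n+m}]=1 .$$
The point $\tilde P=(P,z_1,\ldots,z_m)$ lies in $\alg Y_0(A)$, since each $\chi_a$ lies in $\Ker\rho$.

Fix a residue field $\kappa$. Sending a tangent vector $v$ to the functional $\gamma\mapsto\dlog[\gamma](v)$ identifies the tangent space of $\alg X_\kappa$ at $\tilde P$ with $E$. The kernel of the projection to $\alg T$ becomes $L$. By the second equality of \eqref{Transversal}, the forms $\dlog[\chi_a]$ are linearly independent on $E$. So $\alg Y_0$ is smooth over $\ZZ$ at this point, of relative dimension $(2n+m)-(n+m)=n$, with tangent space $M_\kappa\cap E$. By the first equality, $\alg Y_0\to\alg T$ is unramified there.

Let $\alg Y\subset\alg Y_0$ be the open subscheme where both properties hold, and let $f$ be its projection to $\alg T$. It contains the images of all closed points of $\Spec A$, so $\tilde P\in\alg Y(A)$.

\emph{Step 4: the symbol.} Put $\Gamma'=\Gamma/\sum\ZZ\chi_a$. Then $\Gamma'_R$ is dual to $M$. As $M$ is isotropic, the image of $\omega$ in $\ext\Gamma'$ is torsion. The map $\Gamma\to\mathcal O(\alg Y)^\times$ factors through $\Gamma'$, and the image of $\omega$ in $\Kb(\mathcal O(\alg Y))$ is $d\cdot w(f)$. Thus $w(f)$ is torsion.
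\qed

\subsection{Points and isotropic subvarieties}

\begin{thm}
\label{PointThm}
Let $F$ be an algebraically closed field, and let $k$ be the algebraic closure of its prime field.
\begin{enumerate}
\item Every $K_2$-isotropic subvariety of $\alg T_F$ is contained in a $K_2$-Lagrangian defined over $k$.
\item A point $P\in\alg T(F)$ lies on a $K_2$-Lagrangian if and only if $W(P)=0$.
\item Every point of $\alg T(\Qbar)$ lies on a $K_2$-Lagrangian. So does every irreducible curve in $\alg T_{\Fbar_p}$.
\end{enumerate}
\end{thm}
\proof
Let $\alg Z\subset\alg T_F$ be $K_2$-isotropic. Let $A\subset F(\alg Z)$ be the field generated over $k$ by the coordinates, and let $P\in\alg T(A)$ be the resulting point. It is unramified, and $W(P)$ is torsion by (K2). Apply Theorem \ref{LiftThm}, and take the component of $\alg Y_k$ containing $\tilde P$. The closure of its image, extended to $F$, is a $K_2$-Lagrangian containing $\alg Z$. This proves (1), and the case where $\alg Z$ is a point gives one direction of (2).

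For the other direction, it suffices by induction to show that a subvariety $\alg Z'$ of codimension one in a $K_2$-isotropic $\alg Z$ is $K_2$-isotropic. Normalization gives a discrete valuation on $F(\alg Z)$, centered on $\alg Z'$, with residue field $F'$ finite over $F(\alg Z')$. The specialization map $K_2(F(\alg Z))\to K_2(F')$ attached to a uniformizer takes a symbol of units to the symbol of their residues. So $W$ is torsion in $K_2(F')$, and (K2) applies. At a point, torsion means zero, again by (K2).

Part (3) follows from (1) and (K3).
\qed

\subsection{Jets}
\begin{definition}
A \defined{formal Lagrangian} at $P\in\alg T(\Qbar)$ is given by a surjection from the completed local ring of $\alg T_{\Qbar}$ at $P$ onto $\Qbar[[t_1,\ldots,t_n]]$, under which $\sigma$ pulls back to zero. For $N\geq1$, reduction modulo $(t_1,\ldots,t_n)^N$ defines a finite closed subscheme $\alg J\subset\alg T_{\Qbar}$, which we call a \defined{Lagrangian jet} of order $N$.

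A $K_2$-Lagrangian immersion $\alg Y\to\alg T_{\Qbar}$ \defined{passes through} a finite closed subscheme $\alg J$ if the inclusion of $\alg J$ lifts to $\alg Y$.
\end{definition}

If $\alg Y$ passes through a Lagrangian jet of order $N$, the map from $\mathcal O_{\alg Y,q}/\mm_q^N$ to $\mathcal O(\alg J)$ at the lifted point $q$ is a surjection of rings of equal length. Hence it is an isomorphism, and $\alg J$ is the jet of a smooth branch of the image of $\alg Y$.

\begin{proposition}
\label{JetProp}
Through every Lagrangian jet passes an irreducible $K_2$-Lagrangian immersion over $\Qbar$.
\end{proposition}
\proof
Let $A=\mathcal O(\alg J)$. Write the coordinates as $x_i=a_ix_i'$ and $y_i=b_iy_i'$, where $a_i,b_i\in\Qbar^\times$ and the power series $x_i',y_i'$ have constant term $1$. Then
$$\{x_i,y_i\}=\{x_i',y_i\}-\{y_i',a_i\}+\{a_i,b_i\}.$$
The last two terms vanish in $K_2(A)$, by (K4) and (K3). So $W$ corresponds under (K4) to the form $\sum\log(x_i')\dlog y_i$. Over the power series ring, the derivative of this form is the pullback of $\sigma$, which is zero. The form is therefore exact, and $W=0$ in $K_2(A)$. Apply Theorem \ref{LiftThm} and take the relevant component of $\alg Y_{\Qbar}$.
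\qed

\section{Interpolation}
\label{InterpSection}

In this section everything is defined over $k=\Qbar$, and an \emph{immersion} means an irreducible $K_2$-Lagrangian immersion. To put several jets on one component, we join them by a connected curve on which $W$ is torsion, and lift that curve to a smooth Lagrangian. The idea of joining the data by a nodal curve is familiar from the theory of rationally connected varieties \cite{KMM}.

\subsection{Gluing}
The symbol computation in the next proof is of the kind made for coordinate axes by Dennis and Krusemeyer \cite{DK}.

\begin{lemma}
\label{GlueLemma}
Suppose $n\geq2$. For $i=1,2$, let $f_i\colon\alg Y_i\to\alg T$ be an immersion passing through a finite subscheme $\alg J_i$, possibly empty, and identify $\alg J_i$ with a chosen lift. Assume that $\alg J_1$ and $\alg J_2$ are disjoint in $\alg T$. Let $q_i\in\alg Y_i(k)$ satisfy
$$f_1(q_1)=f_2(q_2)\notin\alg J_1\cup\alg J_2 .$$
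Then some immersion $\alg Y\to\alg T$ passes through $\alg J_1\cup\alg J_2$.

Moreover, given a smooth irreducible curve $\alg C_2\subset\alg Y_2$ through $q_2$ and the support of $\alg J_2$, we can arrange that $\alg C_2\to\alg T$ lifts to $\alg Y$ at the generic point of $\alg C_2$.
\end{lemma}
\proof
By Bertini's theorem with base conditions \cite{KA}, a smooth irreducible quasi-projective variety of dimension at least two contains a smooth irreducible curve through any finite set of points, with a prescribed tangent line at one of them. In particular a curve $\alg C_2$ as in the statement exists. Let $v_2\ne0$ be tangent to it at $q_2$.

View the tangent spaces of $\alg Y_1$ and $\alg Y_2$ at $q_1$ and $q_2$ as Lagrangian subspaces $L_1,L_2$ of the tangent space of $\alg T$. There is $v_1\in L_1$, linearly independent of $v_2$, with $\sigma(v_1,v_2)=0$. Indeed $L_1\cap v_2^\perp$ has dimension at least $n-1\geq1$, and it has dimension $n\ge 2$ if it contains $v_2$. Choose a smooth irreducible curve $\alg C_1\subset\alg Y_1$ through $q_1$ and the support of $\alg J_1$, tangent to $v_1$ at $q_1$.

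Let $A_i$ be the semilocal ring of the scheme-theoretic union $\alg C_i\cup\alg J_i\subset\alg Y_i$, at $q_i$ and the points of $\alg J_i$. Put
$$A=\{(a_1,a_2)\in A_1\times A_2 : a_1(q_1)=a_2(q_2)\}.$$
This ring is semilocal and essentially of finite type, and $\Spec A$ is connected. The $f_i$ define a point $P\in\alg T(A)$. It is unramified, since it is injective on the tangent space at each closed point; at the node this space is $kv_1\oplus kv_2$.

We show that $W(P)$ is torsion. Write $A=k\oplus I_1\oplus I_2$, where $I_i$ is the maximal ideal of $q_i$ in $A_i$. Then $I_1I_2=0$. For $a\in I_1$ and $b\in I_2$, (K5) shows that $\langle a,b\rangle$ is additive in each variable, and that $\langle a,cb\rangle=\langle ac,b\rangle$ for $c\in A$. Thus this pairing factors through
$$I_1\otimes_AI_2=I_1/I_1^2\otimes_kI_2/I_2^2 ,$$
which the derivations $v_1,v_2\colon A\to k$ identify with $k$. If $1-a$ and $1+b$ are units, (K5) also gives
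$$\{1-a,1+b\}=\langle a,1+b\rangle=\langle a,1\rangle+\langle a,b\rangle=\langle a,b\rangle .$$
Hence there is an additive map $\phi\colon k\to K_2(A)$ such that
$$\{u',u''\}=\phi\big(v_1(u')\,v_2(u'')\big)\quad\text{for all units } u'\in1+I_1,\ u''\in1+I_2 .$$

Each unit of $A$ factors uniquely as $u=u^\circ u'u''$, with $u^\circ\in k^\times$ and $u',u''$ as above. Expanding the symbols gives
\begin{align*}
W(P)={}&\sum_i\{x_i^\circ x_i',y_i^\circ y_i'\}+\sum_i\{x_i^\circ x_i'',y_i^\circ y_i''\}-\sum_i\{x_i^\circ,y_i^\circ\}\\
&+\sum_i\big(\{x_i',y_i''\}-\{y_i',x_i''\}\big).
\end{align*}
The first two sums come from the subrings $k\oplus I_i\cong A_i$, where they are the restrictions of the classes of $f_1$ and $f_2$. They are torsion by (K1). The third sum is zero by (K3). The fourth is $\phi(\sigma(v_1,v_2))=0$.

Theorem \ref{LiftThm} now lifts $P$ to a $K_2$-Lagrangian immersion, which we extend to $k$. Since $\Spec A$ is connected, the lift lands in one connected component, and this component is irreducible because it is smooth. Finally, $\Spec A$ contains $\alg J_1$, $\alg J_2$ and the generic point of $\alg C_2$.
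\qed

\subsection{Tori of dimension at least four}

\begin{proposition}
\label{HighProp}
If $n\geq2$, then through any finite set of Lagrangian jets at distinct points passes an immersion.
\end{proposition}
\proof
We use induction on the number of jets, starting from Proposition \ref{JetProp}. Let $\alg J_2$ be the last jet, and let $\alg J_1$ be the union of the others. Choose immersions $f_i\colon\alg Y_i\to\alg T$ through $\alg J_i$. Let $\alg Y_i^\circ\subset\alg Y_i$ be the complement of the preimage of $\alg J_1\cup\alg J_2$.

Apply Lemma \ref{LagLemma} to the rational cocharacter space of $\alg T$, with $S=0$, and to one tangent space of each $\alg Y_i^\circ$. We obtain an $n$-dimensional subtorus $\alg H$ with $\sigma|_{\alg H}=0$, such that both maps $\alg Y_i^\circ\to\alg T/\alg H$ are dominant. Torsion points are dense in $\alg T/\alg H$. So some torsion translate $\alg H'$ of $\alg H$ contains points $h_1\in f_1(\alg Y_1^\circ)$ and $h_2\in f_2(\alg Y_2^\circ)$.

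If $h_1=h_2$, Lemma \ref{GlueLemma} finishes the proof. Otherwise, apply it first to $(\alg Y_1,\alg J_1)$ and $(\alg H',\{h_2\})$ at $h_1$. This gives an immersion $\alg Y_3$ through $\alg J_1\cup\{h_2\}$. Then apply it to $(\alg Y_3,\alg J_1)$ and $(\alg Y_2,\alg J_2)$ at $h_2$.
\qed

\subsection{Plane curves}
In a symplectic plane, two independent vectors are never orthogonal, so the proof of Lemma \ref{GlueLemma} fails for $n=1$. We will construct a surface in $\Gm^4$ and cut it down to a curve. For this we use the toric Bertini theorem of Zannier \cite{Za} and Fuchs--Mantova--Zannier \cite[Theorem 1.5]{FMZ}, in the following special case.

\begin{thm}
\label{ToricBertini}
Let $\alg X$ be an irreducible normal surface over $\Qbar$, and let $\pi\colon\alg X\to\Gm^2$ be finite and surjective. Suppose that for every $e\geq1$ the pullback of $\alg X$ along the $e$-th power map of $\Gm^2$ is irreducible. Then $\pi^{-1}(\alg H)$ is irreducible for all but finitely many one-dimensional subtori $\alg H$.
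\end{thm}

\begin{proposition}
\label{PlaneProp}
Proposition \ref{HighProp} also holds for $n=1$.
\end{proposition}
\proof
We may suppose that all the jets have the same order $N\geq2$. Let $\alg T'=\Gm^2$ have coordinates $u,v$, and give $\alg T\times\alg T'$ the class $\{x,y\}+\{u,v\}$.

\emph{Step 1: auxiliary jets.} Let $\alg J$ be one of the jets, at a point $P$. Choose formal coordinates $s,t$ at $P$ such that $\sigma=ds\wedge dt$ and $\alg J$ is given by $t=s^N=0$. At $1\in\alg T'$ use the coordinates $\alpha=\log u$ and $\beta=\log v$. The equations
$$t=Ns^{N-1}\alpha,\qquad\beta=s^N$$
define a formal Lagrangian for $ds\wedge dt+d\alpha\wedge d\beta$. Let
$$\alg J'=\Spec k[s,\alpha]/(s,\alpha)^{N+1}$$
be its jet of order $N+1$. It contains $\alg J\times\{1\}$.

Let $\alg Y\to\alg T\times\alg T'$ be any immersion through all the jets $\alg J'$, and let $q\in\alg Y$ support the lift of one of them. Then $\mathcal O_{\alg Y,q}/\mm_q^{N+1}=\mathcal O(\alg J')$. This has two consequences.
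\begin{enumerate}
\item[(a)] The map $\alg Y\to\alg T'$ is quasi-finite at $q$. Indeed $\mm_q^N\subset(u-1,v-1)+\mm_q^{N+1}$, so $\mm_q^N\subset(u-1,v-1)$ by Nakayama's lemma.
\item[(b)] For integers $a\neq0$ and $b$, the subscheme $u^av^b=1$ of $\alg Y$ contains the lift of $\alg J\times\{1\}$. At $q$ it is a smooth curve, unramified over $\alg T$. Indeed $d\beta=0$ at $q$, so its tangent space is spanned by $\partial/\partial s$.
\end{enumerate}

\emph{Step 2: excluding roots of monomials.} Proposition \ref{HighProp} gives an immersion $\alg Y_1$ through all the $\alg J'$. Its tangent plane at a point $q$ as above is spanned by $\partial/\partial s$ and $\partial/\partial\alpha$. This plane is transversal to at least one of the Lagrangian subtori
$$\{x=v,\ y=u\},\qquad\{x=u,\ y=v^{-1}\},$$
because $\partial/\partial s$ cannot be tangent to both coordinate directions of $\alg T$. As in the proof of Proposition \ref{HighProp}, a torsion translate $\alg H'$ of that subtorus meets the image of $\alg Y_1$ at a point $h$ outside the jets.

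The functions $u,v$ identify $\alg H'$ with $\alg T'$. Let $\alg C_2\subset\alg H'$ be the curve cut out by a general affine line of the $(u,v)$-plane through $h$. On this line $u$ and $v$ have simple zeros at distinct points. By Lemma \ref{GlueLemma}, with $\alg J_2$ empty, there is an immersion $\alg Y$ through all the $\alg J'$ to which the generic point of $\alg C_2$ lifts.

Suppose that $u^av^b=g^e$ with $g\in k(\alg Y)$. Since $\alg Y$ is normal, $g$ is a unit on $\alg Y$. Pulling back to $k(\alg C_2)$ and comparing orders at the two zeros shows that $e$ divides $a$ and $b$. By Kummer theory,
\begin{equation}
\label{Kummer}
[\,k(\alg Y)(u^{1/e},v^{1/e}):k(\alg Y)\,]=e^2\qquad\text{for all }e\geq1 .
\end{equation}

\emph{Step 3: cutting.} Let $\alg Y^\circ\subset\alg Y$ be the open set where $\alg Y\to\alg T'$ is quasi-finite. By (a), it contains the lifted jets. Let $\pi\colon\alg X\to\alg T'$ be the normalization of $\alg T'$ in $k(\alg Y)$. By Zariski's main theorem, $\alg Y^\circ$ is open in $\alg X$. The pullback of $\alg X$ along the $e$-th power map is finite \'etale over $\alg X$, and so is irreducible by \eqref{Kummer}.

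Theorem \ref{ToricBertini} provides coprime integers $a\neq0$ and $b$ such that the subscheme $u^av^b=1$ of $\alg Y^\circ$ is an irreducible curve. Let $\alg C$ be its open subset of points where it is smooth and unramified over $\alg T$. By (b), the map $\alg C\to\alg T$ passes through every given jet. On $\alg C$ the units $u$ and $v$ are powers of a single unit, so $u\wedge v=0$. Therefore $x\wedge y$ is torsion in $\Kb(\mathcal O(\alg C))$, and $\alg C\to\alg T$ is an immersion.
\qed

\subsection{The interpolation theorem}
Taking the closure of the image in Propositions \ref{HighProp} and \ref{PlaneProp}, we obtain the main result.

\begin{thm}
\label{InterpThm}
Let $n\geq1$, let $P_1,\ldots,P_r$ be distinct points of $\Gm^{2n}(\Qbar)$, and let $\alg J_i$ be a Lagrangian jet over $\Qbar$ at $P_i$, of any order. Then there is an irreducible $K_2$-Lagrangian subvariety over $\Qbar$ which has, at each $P_i$, a smooth branch with jet $\alg J_i$.
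\end{thm}

\begin{remark}
When $n=1$ every smooth formal curve is Lagrangian. In general, the hypotheses are necessary at algebraic points: every complex $K_2$-Lagrangian is defined over $\Qbar$ by Theorem \ref{PointThm}(1), and $\sigma$ vanishes on it. The subvariety in the theorem may have further branches at the $P_i$.
\end{remark}

\section{Applications}
\label{AppSection}

We now take $n=1$.

\subsection{Log K3 surfaces}
A \defined{log K3 surface with maximal boundary} over $\Qbar$ is a surface $\alg U=\alg X\smallsetminus\alg D$ without nonconstant units, where $\alg X$ is a smooth projective rational surface and $\alg D$ is a singular nodal anticanonical curve. The smooth affine cubics
$$X^2+Y^2+Z^2+XYZ=aX+bY+cZ+d$$
are examples; here $\alg D$ is the triangle of lines at infinity.

For an open variety, the Chow group of zero-cycles is replaced by Suslin homology $h_0$. This is the group of zero-cycles, modulo the differences of the fibres at $0$ and $1$ of finite correspondences from $\alg A^1$. An irreducible curve $\alg C\subset\alg U$ is a \defined{constant cycle curve} if, for every algebraically closed field $F\supset\Qbar$, all points of $\alg C(F)$ have the same class in $h_0(\alg U_F)$.

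\begin{thm}
\label{LogThm}
Let $\alg U$ be a log K3 surface with maximal boundary over $\Qbar$. Every point of $\alg U(\Qbar)$ lies on a constant cycle curve. Moreover, $\alg U$ has a dense open subset in which every finite set of algebraic points lies on a single constant cycle curve.
\end{thm}
\proof
By \cite[Proposition 1.3]{GHK}, after blowing up nodes of $\alg D$, the pair $(\alg X,\alg D)$ is obtained from a smooth toric surface by successively blowing up smooth points of the boundary, with $\alg D$ the strict transform of that boundary. So $\alg U$ is the union of an open torus $\alg T$ and finitely many exceptional curves, each isomorphic to $\alg A^1$ or $\alg P^1$. The exceptional curves are constant cycle curves. It remains to treat finite subsets of $\alg T(\Qbar)$.

Consider a point of the toric boundary which is blown up, lying on the divisor with primitive cocharacter $\nu$. One coset of $\nu(\Gm)$ has closure meeting that divisor transversally at this point. Its strict transform meets the exceptional curve away from $\alg D$. Hence its parametrization by $\Gm$ extends to a morphism $\alg A^1\to\alg U$, and all its points have the same class.

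Two of these cocharacters $\nu$ are linearly independent. Otherwise a nontrivial character orthogonal to all of them would extend to a unit on $\alg U$. The two corresponding cosets meet, and we take a common point as the origin of $\alg T$. They are then subtori $\alg H_1,\alg H_2$ with $\alg H_1\alg H_2=\alg T$.

Let $F\supset\Qbar$ be algebraically closed. By \cite[Theorems 4.1 and 5.1]{MVW}, there is an isomorphism
$$h_0(\alg T_F)\cong\ZZ\times\alg T(F)\times K_2(F),\qquad[P]\mapsto(1,P,W(P)).$$
For $P\in\alg H_i(F)$ we have $W(P)=0$. So $[P]-[1]=(0,P,0)$, and this element dies in $h_0(\alg U_F)$. Since $\alg H_1\alg H_2=\alg T$, the whole factor $\alg T(F)$ dies. Consequently $[P]=[1]$ in $h_0(\alg U_F)$ whenever $W(P)=0$.

By Theorem \ref{PointThm}(2), this applies to every $F$-point of a $K_2$-Lagrangian curve $\alg L\subset\alg T$. The remaining points of the closure of $\alg L$ in $\alg U$ have the same class, since on the normalization any zero-cycle can be moved into a given dense open subset. So this closure is a constant cycle curve. Theorem \ref{InterpThm} completes the proof.
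\qed

\subsection{$A$-polynomials}
A compact oriented $3$-manifold with torus boundary, together with a basis of the first homology of the boundary, has an $A$-polynomial in $\ZZ[x^{\pm1},y^{\pm1}]$ \cite{CCGLS}. We normalize it to have coprime coefficients. Guilloux and March\'e \cite{GM} prove that an irreducible curve in $\alg T_{\Qbar}$ is a component of the zero set of such a polynomial if and only if $\{x,y\}$ vanishes in $K_2\otimes\QQ$ of its function field, that is, if and only if it is $K_2$-Lagrangian.

\begin{thm}
\label{APolyThm}
Consider the $A$-polynomials of all such manifolds.
\begin{enumerate}
\item A point $(a,b)\in(\CC^\times)^2$ is a zero of one of them if and only if $\{a,b\}=0$ in $K_2(\CC)$. In particular, every pair of nonzero algebraic numbers is a zero.
\item Any finite set of jets of smooth curves over $\Qbar$, at distinct points of $\alg T(\Qbar)$, is realized by branches of one absolutely irreducible factor of one of them.
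\item For every prime $p$, every irreducible element of $\Fbar_p[x^{\pm1},y^{\pm1}]$ divides the reduction modulo $p$ of one of them.
\end{enumerate}
\end{thm}
\proof
Parts (1) and (2) follow from Theorems \ref{PointThm} and \ref{InterpThm} and the criterion just quoted.

For (3), let $\alg C\subset\alg T_{\Fbar_p}$ be the given curve. By (K3) and Theorem \ref{LiftThm}, its generic point lifts to a $K_2$-Lagrangian immersion $\alg Y\to\alg T$ over $\ZZ$, which we may take connected. The closure of the image of $\alg Y$ is a prime divisor of $\alg T$, flat over $\ZZ$. It is defined by an irreducible polynomial $G\in\ZZ[x^{\pm1},y^{\pm1}]$ with coprime coefficients, and $G$ vanishes on $\alg C$. An absolutely irreducible factor of $G$ defines a $K_2$-Lagrangian, and so divides an $A$-polynomial. That polynomial has integer coefficients, so by Gauss's lemma it is divisible by $G$. Its reduction modulo $p$ therefore vanishes on $\alg C$.
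\qed

\end{document}
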